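\documentclass[journal,draftclsnofoot,onecolumn,12pt]{IEEEtran}
\usepackage{mathtools,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}[theorem]
\theoremstyle{definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\UB}{R_{\mathrm{UB}}}
\newcommand{\Ru}{R^{\star}_{\mathrm{u}}}

\title{Limits of Combinatorial Multi-Access Caching Without the Uncoded Placement Assumption}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brunero and Elia determined the optimal load of multi-access coded caching over the generalized combinatorial topology, assuming uncoded placement and at least as many files as users. This work removes both assumptions and characterizes the resulting tradeoff approximately. We first present a scheme in which files are collections of polynomials and each cache stores a derivative of them. The derivatives do not commute, so a user connected to $\lambda$ caches extracts different data from each of the $\lambda!$ orderings of its caches. With caches that hold a fraction $1/q$ of the library, the scheme serves one user per $\lambda$-subset of caches at load $\binom{q-1}{\lambda}$, however many caches there are. In large networks this is at least $\lambda!$ times below the uncoded optimum. We then prove that, among all schemes and for all system parameters, ours is optimal within a factor of $4$ in memory. This factor is $1+O(\log\lambda/\lambda)$ when every cache-aided user has at least $\lambda$ caches. In terms of load, the gap is below $3(\lambda+1)$ when no user has more than $\lambda$ caches. For $\lambda=2$ it is $7.75$, where the best earlier gap was $21$. Finally, no other topology with the same number of users of each degree can outperform the combinatorial one by more than these factors.
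\end{abstract}

\section{Introduction}

\IEEEPARstart{I}{n} coded caching~\cite{MAN}, a server fills a set of caches before the demands are known, so that a short broadcast can later serve many users at once. When each user owns one cache, the problem is well understood. The optimal load under uncoded placement is known exactly~\cite{WTP,YMA1}, and coding the cache contents can improve on it by a factor of at most about $2$~\cite{YMA2}. We show here that coded placement is far more powerful when users read several caches.

\subsection{Multi-Access Coded Caching}

Multi-access coded caching was introduced in~\cite{HKD} for a cyclic topology. Muralidhar, Katyal and Rajan~\cite{MKR} later considered the \emph{combinatorial topology}, which has $\Lambda$ caches and one user for each $\lambda$-subset of them, and obtained very large coding gains from the placement of~\cite{MAN}. Brunero and Elia~\cite{BE} generalized this topology by attaching $K_\lambda$ users to each $\lambda$-subset, for all $\lambda$ at once. Their main theorem concerns $N$ files, $K\le N$ users and caches that hold $M$ files each. It states that the optimal load $\Ru$ under uncoded placement is the piecewise linear curve through the points
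\begin{equation}\label{eq:uncoded}
(M,\Ru)=\left(\frac{tN}{\Lambda},\ \sum_{\lambda=0}^{\Lambda-t}K_\lambda\frac{\binom{\Lambda}{t+\lambda}}{\binom{\Lambda}{t}}\right),\qquad t=0,1,\dots,\Lambda .
\end{equation}
Subsequent work has treated topologies derived from designs~\cite{CWEC}, arbitrary topologies~\cite{Yang} and users that may be offline~\cite{SMR}.

The closest work to ours is that of Namboodiri and Rajan~\cite{NR}, who studied coded placement for a single value of $\lambda$ with $K_\lambda=1$. Their main scheme keeps the delivery of~\cite{MKR} and uses maximum distance separable codes to remove the redundancy among the caches of a user. It achieves the points
\begin{equation}\label{eq:NR}
(M,R)=\left(\frac{N}{\lambda}\left(1-\frac{\binom{\Lambda-\lambda}{t}}{\binom{\Lambda}{t}}\right),\ \frac{\binom{\Lambda}{t+\lambda}}{\binom{\Lambda}{t}}\right),\qquad t=0,1,\dots,\Lambda-\lambda+1 .
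\end{equation}
They also proved a general converse, exact optimality at very large memory and (with a second scheme, for $N\le K$) at small memory, and a multiplicative gap of $21$ for $\lambda=2$ and $N\ge K$. We are not aware of an earlier gap result for $\lambda\geq 3$ that covers all memory sizes and all placements.

The difficulty is visible when $\Lambda$ is large and $\gamma=M/N$ is small. Both \eqref{eq:uncoded} and \eqref{eq:NR} then behave like $\gamma^{-\lambda}$, whereas cut-set arguments give only about $\gamma^{-\lambda}/(\lambda+1)!$.

\subsection{Contributions}

We show that nearly all of this factorial gap is due to the schemes. We construct a linear scheme over $\mathbb F_2$ whose load behaves like $\gamma^{-\lambda}/\lambda!$. The same placement serves all values of $\lambda$ simultaneously. We then compare the scheme with converse bounds that hold for arbitrary, possibly nonlinear, placement. This determines the memory needed for any target load within a factor of at most $4$, for every generalized combinatorial topology and every $N$. The factor tends to $1$ as the users' degrees grow. It also determines the load within a factor that is linear in the largest degree. As a consequence, we bound how much could be gained by a better topology, which is a question raised in~\cite{BE}.

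The scheme is the main new ingredient, and it borrows three ideas. Truncating a polynomial ring at a large degree, so that boundary losses vanish, is the device behind asymptotic interference alignment~\cite{CJ}, which was applied to broadcast with coded side information in~\cite{YJ}. Our derivations are the standard invariant vector fields in the coordinates given by Chen's iterated integrals~\cite{Chen}, although no Lie theory is needed below. To handle users without caches, we let the data sent to them unlock the coded caches of the others, in the spirit of~\cite{IZY}. Our converse bounds adapt the arguments of~\cite{MAN,WBW,YMA2}. Related arguments were applied to this topology in~\cite{NR}.

\subsection{Paper Outline}

Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. The scheme is given in Section~\ref{sec:ach} and the converse bounds in Section~\ref{sec:conv}. Sections~\ref{sec:gap} and~\ref{sec:many} compare the two, and Section~\ref{sec:concl} discusses what remains open. Two elementary lemmas are proved in the appendices.

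\subsection{Notation}

We write $[n]=\{1,\dots,n\}$, $[a:b]=\{a,a+1,\dots,b\}$ and $(x)_+=\max\{x,0\}$. We set $\binom nk=0$ for integers $0\le n<k$. A \emph{word} is a finite sequence of elements of $[\Lambda]$, which we call letters. The length of a word $w$ is $|w|$, the empty word is $\emptyset$, and $uv$ is the concatenation of $u$ and $v$.

\section{System Model}\label{sec:model}

A server holds $N$ independent files $W_1,\dots,W_N$, each uniform on $\{0,1\}^B$, and reaches all users through an error-free broadcast link. There are $\Lambda$ caches. Each user reads a fixed subset of them, and the size of this subset is the user's \emph{degree}.

\subsection{Generalized Combinatorial Topology}

For each $\lambda\in[0:\Lambda]$ and each $\mathcal U\subseteq[\Lambda]$ with $|\mathcal U|=\lambda$, exactly $K_\lambda$ users read precisely the caches in $\mathcal U$. The total number of users is $K=\sum_\lambda K_\lambda\binom\Lambda\lambda$. Let $\lambda_-$ and $\lambda_+$ be the smallest and the largest $\lambda\ge1$ with $K_\lambda>0$.

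We assume that such a $\lambda$ exists and that $N>K_0$, since otherwise the optimal load is trivially $\min\{N,K_0\}$. No other relation between $N$ and $K$ is imposed. We define
\begin{equation}
N'\coloneqq N-K_0,\qquad n(s)\coloneqq\sum_{\lambda\ge1}K_\lambda\binom s\lambda,\qquad m(s)\coloneqq\min\{N',n(s)\}
\end{equation}
for $s\in[0:\Lambda]$. Thus $n(s)$ counts the cache-aided users whose caches all lie in a given set of $s$ caches.

\subsection{Worst-Case Load}

In the placement phase, cache $i$ stores a string $Z_i$ of at most $MB$ bits, which is an \emph{arbitrary} function of the library. In the delivery phase, each user requests one file, the demands become known to everyone, and the server broadcasts a string $X$ of $RB$ bits. Each user must recover its file without error from $X$ and its caches.

The optimal load $R^\star(M)$ is the infimum of the values of $R$ for which some scheme, with some file size $B$, does this for all demands. The function $R^\star$ is nonincreasing, and it is convex by memory sharing.

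\section{Main Results}\label{sec:results}

We state the performance of the scheme first, and then its distance from the optimum.

\subsection{A New Achievable Load}

For $\gamma>0$, define
\begin{equation}\label{eq:rho}
\rho_\lambda(\gamma)\coloneqq\prod_{j=1}^{\lambda}\frac{(1-j\gamma)_+}{j\gamma},\qquad
\rho(\gamma)\coloneqq\sum_{\lambda\ge1}K_\lambda\,\rho_\lambda(\gamma).
\end{equation}
These functions are continuous and vanish for $\gamma\ge1$. For $q\in[\Lambda+1]$ we have
\begin{equation}\label{eq:integer}
\rho_\lambda(1/q)=\binom{q-1}{\lambda},\qquad \rho(1/q)=n(q-1).
\end{equation}
Let $\varphi$ be the largest convex function on $[0,\infty)$ with $\varphi(0)\le m(\Lambda)$ and $\varphi(\gamma)\le\rho(\gamma)$ for all $\gamma>0$. It is nonnegative and vanishes on $[1,\infty)$, so it is nonincreasing. We set
\begin{equation}
\UB(M)\coloneqq K_0+\varphi(M/N').
\end{equation}

\begin{theorem}\label{thm:ach}
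For every generalized combinatorial topology and every $M>0$,
\begin{equation}
R^\star(M)\le K_0+\sum_{\lambda\ge1}K_\lambda\prod_{j=1}^{\lambda}\frac{(1-j\gamma)_+}{j\gamma},\qquad\text{where }\gamma=\frac{M}{N'} .
\end{equation}
Consequently, $R^\star(M)\le\UB(M)$ for all $M\ge0$.
\end{theorem}
\begin{proof}
See Section~\ref{sec:ach}.
\end{proof}

It follows that the curve \eqref{eq:uncoded} can be far from the unrestricted optimum.

\begin{corollary}\label{cor:uncoded}
Suppose that there is one user per $\lambda$-subset of caches and no other user. Fix $\lambda\geq1$ and $M/N=\gamma\in(0,1/\lambda)$, and let $\Lambda\to\infty$ with $N\ge K$. Then
\begin{equation}
\liminf_{\Lambda\to\infty}\frac{\Ru(M)}{R^\star(M)}\ \ge\ \lambda!\prod_{j=1}^{\lambda}\frac{1-\gamma}{1-j\gamma}\ \ge\ \lambda! .
\end{equation}
\end{corollary}
\begin{proof}
The load in \eqref{eq:uncoded} equals $\prod_{j=1}^\lambda\frac{\Lambda-t-j+1}{t+j}$, which tends to $((1-\gamma)/\gamma)^\lambda$ as $t/\Lambda\to\gamma$. Divide this limit by $\rho_\lambda(\gamma)$.
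\end{proof}

\begin{remark}
The gain persists against the coded placement of~\cite{NR}. As $\Lambda\to\infty$ with $t/\Lambda\to1-u$, the point \eqref{eq:NR} tends to $\gamma=(1-u^\lambda)/\lambda$ and $R=(u/(1-u))^\lambda$. The ratio $R/\rho_\lambda(\gamma)$ tends to $\lambda!$ as $\gamma\to0$. For $\lambda=2$ it equals $(1+u)^2/(1+u^2)$, which exceeds $1$ for all $u\in(0,1)$. Table~\ref{tab} gives a finite example. For a fixed $\Lambda$, the earlier schemes remain better at some memory sizes, and they can be combined with ours by memory sharing.
\end{remark}

\begin{table}[!htbp]
\centering
\caption{Loads, rounded to integers, for $\Lambda=100$, $M/N=1/10$, $N\ge K$ and one user per $\lambda$-subset.}
\label{tab}
\begin{tabular}{l|rrr}
 & $\lambda=2$ & $\lambda=3$ & $\lambda=5$\\ \hline
Uncoded optimum~\cite{BE} & 61 & 411 & 14635\\
Coded placement \eqref{eq:NR} of~\cite{NR} & 55 & 305 & 4942\\
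Theorem~\ref{thm:ach} & 36 & 84 & 126\\
Converse as $N\to\infty$ (Theorem~\ref{thm:many}) & 12 & 21 & 21
\end{tabular}
\end{table}

\subsection{The Tradeoff Under Arbitrary Placement}

Our main result is the following. Let
\begin{equation}
c\coloneqq\left(1+\frac1{\lambda_-}\right)(\lambda_-+1)^{1/\lambda_-},\qquad
g\coloneqq1+(\lambda_++1)\left(1+\frac1{\lambda_+}\right)^{\lambda_+}.
\end{equation}
Both factors of $c$ are at most $2$, so $c\le4$. Moreover, $c=1+O(\log\lambda_-/\lambda_-)$ as $\lambda_-\to\infty$, and $g<3(\lambda_++1)$.

\begin{theorem}\label{thm:main}
For every generalized combinatorial topology, every $N>K_0$ and every $M\ge0$, the optimal worst-case load under arbitrary placement satisfies
\begin{equation}\label{eq:memgap}
\UB(cM)\le R^\star(M)\le\UB(M)
\end{equation}
and
\begin{equation}\label{eq:loadgap}
\UB(M)\le g\,R^\star(M).
\end{equation}
\end{theorem}
\begin{proof}
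The upper bound on $R^\star$ is Theorem~\ref{thm:ach}. The lower bounds are proved in Sections~\ref{sec:conv} and~\ref{sec:gap}.
\end{proof}

Inequality \eqref{eq:memgap} says that whatever any scheme achieves with memory $M$, ours achieves with memory $cM$. In particular, the least memory needed for a given load is determined up to a factor $1+o(1)$ as $\lambda_-\to\infty$, uniformly in all other parameters. When all users have degree $2$, we get $c<2.6$ and $g=7.75$. When all users have degree $1$, better constants are known~\cite{YMA2}.

The lower bounds depend only on how many users have each degree, which gives the following.

\begin{corollary}\label{cor:topology}
Consider any topology on $\Lambda$ caches that has $K_\lambda\binom\Lambda\lambda$ users of degree $\lambda$ for each $\lambda$. Let $R_b^\star$ be its optimal load under arbitrary placement. Then, for all $M\ge0$,
\begin{equation}
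R^\star(cM)\le R^\star_b(M)\qquad\text{and}\qquad R^\star(M)\le g\,R^\star_b(M).
\end{equation}
\end{corollary}
\begin{proof}
See the end of Section~\ref{sec:gap}.
\end{proof}

The constants improve for large libraries. Define
\begin{equation}
L(\gamma)\coloneqq\sum_{s=1}^{\Lambda}\big(n(s)-n(s-1)\big)(1-s\gamma)_+ .
\end{equation}

\begin{theorem}\label{thm:many}
If $N\ge K$, then
\begin{equation}\label{eq:Lbound}
R^\star(M)\ge K_0+L\left(\frac{M}{N-K+1}\right).
\end{equation}
Moreover, for all $\gamma\ge0$,
\begin{equation}\label{eq:Lgap}
\varphi\big((\lambda_-+1)^{1/\lambda_-}\gamma\big)\le L(\gamma)\qquad\text{and}\qquad\varphi(\gamma)\le(\lambda_++1)L(\gamma).
\end{equation}
Hence, in the limit $N\to\infty$ with $M/N$ fixed, the constants $c$ and $g$ in Theorem~\ref{thm:main} can be replaced by $(\lambda_-+1)^{1/\lambda_-}\le2$ and $\lambda_++1$. In the same limit, $R^\star(M)$ converges to the uncoded optimum \eqref{eq:uncoded} whenever $M/N\le1/\Lambda$.
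\end{theorem}
\begin{proof}
See Sections~\ref{sec:conv} and~\ref{sec:many}.
\end{proof}

\section{Achievability Proof of Theorem~\ref{thm:ach}}\label{sec:ach}

The server can always send the requested files uncoded, so $R^\star(0)\le\min\{N,K\}=K_0+m(\Lambda)$. Since $R^\star$ is convex, the second claim of the theorem follows from the first. Since $R^\star$ is nonincreasing and $\rho$ is continuous and vanishes on $[1,\infty)$, it suffices to prove the first claim for rational $\gamma\in(0,1)$.

\subsection{Polynomials and Derivations}

Fix an integer $k\ge\lambda_+$, and let $\mathcal W$ be the set of words of length between $1$ and $k$. Consider the ordinary commutative polynomial ring
\begin{equation}
P\coloneqq\mathbb F_2[\,y_w:w\in\mathcal W\,],
\end{equation}
which has one variable for each word. We give $y_w$ the degree $|w|$ and set $y_\emptyset\coloneqq1$. Let $P_j$ be the space of homogeneous polynomials of degree $j$, and let $p_j=\dim P_j$. An element of $P_j$ is identified with its $p_j$ coefficient bits. Since $p_0=1$ and $p_j\le(j+1)^{|\mathcal W|}$, the sums
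\begin{equation}
H_D\coloneqq\sum_{j=0}^{D}\gamma^jp_j
\end{equation}
converge to a finite positive limit as $D\to\infty$.

To cache $i$ we associate the derivation
\begin{equation}
\partial_i\coloneqq\sum_{v:\,0\le|v|\le k-1}y_v\,\frac{\partial}{\partial y_{iv}} .
\end{equation}
It is linear, it satisfies the product rule $\partial_i(fh)=(\partial_if)h+f\,\partial_ih$, and it maps $P_j$ into $P_{j-1}$, where $P_{-1}=\{0\}$. On the variables it deletes an initial letter $i$. That is, $\partial_iy_{iv}=y_v$, and $\partial_iy_w=0$ if $w$ does not begin with $i$.

\begin{example}
Let $k=2$, and suppose that the server sends $X=\sum_{a\ne b}y_{ab}f_{ab}$, where the $f_{ab}$ are polynomials. Suppose also that cache $i$ holds all the derivatives $\partial_if_{ab}$. The user with caches $1$ and $2$ computes
\begin{equation}
\partial_1X=\sum_{b\ne1}y_bf_{1b}+\sum_{a\neq b}y_{ab}\,\partial_1f_{ab}
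\end{equation}
and removes the last sum using cache $1$. Applying $\partial_2$ to what remains gives $f_{12}+\sum_{b\neq1}y_b\,\partial_2f_{1b}$, from which cache $2$ yields $f_{12}$. Using the two caches in the opposite order yields $f_{21}$. One transmission therefore carries two separate pieces of data for every user.
\end{example}

The general scheme also uses words with repeated letters. Let $\mathcal W_\lambda$ be the set of words in $\mathcal W$ with exactly $\lambda$ distinct letters. For $\mathcal U\subseteq[\Lambda]$, let $\mathcal W_{\mathcal U}$ be the set of words in $\mathcal W$ whose set of letters is exactly $\mathcal U$. The sets $\mathcal W_{\mathcal U}$ with $|\mathcal U|=\lambda$ partition $\mathcal W_\lambda$.

\begin{lemma}\label{lem:decode}
Let $|\mathcal U|=\lambda\geq1$, let $f_w\in P$ for $w\in\mathcal W_\lambda$, and let $X=\sum_{w\in\mathcal W_\lambda}y_wf_w$. Then $X$ and the derivatives $(\partial_if_w:i\in\mathcal U,\ w\in\mathcal W_\lambda)$ determine $f_u$ for every $u\in\mathcal W_{\mathcal U}$.
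\end{lemma}
\begin{proof}
Set $f_w=0$ for all words $w\notin\mathcal W_\lambda$. For each word $u$ with $|u|\le k$, define
\begin{equation}
X_u\coloneqq\sum_{v:\,0\le|v|\le k-|u|}y_vf_{uv},
\end{equation}
so that $X_\emptyset=X$. For $|u|<k$, the product rule gives
\begin{equation}
\partial_iX_u=X_{ui}+\sum_{v:\,0\le|v|\le k-|u|}y_v\,\partial_if_{uv}.
\end{equation}
If $i\in\mathcal U$, the last sum is known, so $X_{ui}$ can be computed from $X_u$. By induction on the length, $X_u$ is known for every word $u$ of length at most $k$ whose letters lie in $\mathcal U$.

Now let $u\in\mathcal W_{\mathcal U}$, and write $X_u=f_u+\sum_{v\ne\emptyset}y_vf_{uv}$. The term $f_{uv}$ vanishes unless $uv\in\mathcal W_\lambda$. Since $u$ already contains the $\lambda$ letters of $\mathcal U$, this forces $uv\in\mathcal W_{\mathcal U}$. The polynomials $f_u$ with $u\in\mathcal W_{\mathcal U}$ can therefore be recovered in order of decreasing length.
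\end{proof}

The amount of data that a user receives is governed by
\begin{equation}
\sigma_\lambda\coloneqq\sum_{w\in\mathcal W_{\mathcal U}}\gamma^{|w|},\qquad|\mathcal U|=\lambda\in[\lambda_+].
\end{equation}
This is a positive rational number that does not depend on the choice of $\mathcal U$.

\begin{lemma}\label{lem:words}
As $k\to\infty$, we have $1/\sigma_\lambda\to\rho_\lambda(\gamma)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:words}.
\end{proof}

\subsection{Description of the General Scheme}

Fix integers $D\ge1$ and $h\geq1$ with $2^h\ge N$. Choose a positive integer $Q$ such that all the numbers $Q\gamma^e/h$ and $Q\gamma^e/\sigma_\lambda$, for $e\in[0:D+k]$ and $\lambda\in[\lambda_+]$, are integers.

\subsubsection{Placement Phase}

Each file is read as a list that contains $Q\gamma^j$ polynomials from $P_j$, for each $j\in[0:D]$. The file size is thus $B=QH_D$. Let $C_{i,\nu}$ be the list obtained by applying $\partial_i$ to every polynomial of positive degree in the file $W_\nu$. Its length in bits is
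\begin{equation}
\sum_{j=1}^{D}Q\gamma^jp_{j-1}=\gamma\,QH_{D-1}\le\gamma B .
\end{equation}
If $K_0=0$, cache $i$ stores $C_{i,1},\dots,C_{i,N}$.

If $K_0>0$, we view each $C_{i,\nu}$ as a vector over $\mathbb F_{2^h}$ and fix distinct elements $\alpha_1,\dots,\alpha_N$ of this field. Cache $i$ then stores
\begin{equation}\label{eq:parity}
\sum_{\nu=1}^{N}\alpha_\nu^{\,l}\,C_{i,\nu},\qquad l\in[0:N'-1],
\end{equation}
with the convention $0^0=1$. In both cases the cache holds at most $N'\gamma B=MB$ bits.

\subsubsection{Delivery Phase}

The server first sends $K_0$ distinct files uncoded, including all those requested by the users of degree $0$. Every user can compute $C_{i,\nu}$ for these files. For the other $N'$ files, \eqref{eq:parity} then becomes an invertible Vandermonde system. Hence, from now on, a user that reads cache $i$ knows the derivative $\partial_i$ of every polynomial in the library.

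For each $\lambda\ge1$, split the users of degree $\lambda$ into $K_\lambda$ groups, each with one user per $\lambda$-subset. The groups are served one after the other. Fix a group, and identify its users with their sets $\mathcal U$.

A \emph{slot of degree $j$} for user $\mathcal U$ is a pair $(w,a)$ with $w\in\mathcal W_{\mathcal U}$ and $a\in[Q\gamma^{j+|w|}/\sigma_\lambda]$. For each $j\in[0:D]$, the number of such slots is
\begin{equation}
\sum_{w\in\mathcal W_{\mathcal U}}\frac{Q\gamma^{j+|w|}}{\sigma_\lambda}=Q\gamma^j ,
\end{equation}
which is exactly the number of polynomials of degree $j$ in a file. We may therefore label the polynomials of degree $j$ in the file requested by $\mathcal U$ as $f_{w,j,a}$, one for each slot $(w,a)$, by a fixed rule. Set $f_{w,j,a}=0$ for $j\notin[0:D]$. The server transmits
\begin{equation}\label{eq:broadcast}
X_{e,a}\coloneqq\sum_{w\in\mathcal W_\lambda}y_w\,f_{w,\,e-|w|,\,a}\ \in P_e,\qquad e\in[D+k],\quad a\in[Q\gamma^e/\sigma_\lambda].
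\end{equation}

User $\mathcal U$ knows $\partial_if_{w,j,a}$ for all $i\in\mathcal U$ and all $w,j,a$. For $w\in\mathcal W_{\mathcal U}$, it obtains $f_{w,j,a}$ by applying Lemma~\ref{lem:decode} to $X_{j+|w|,a}$. These polynomials make up its requested file. The argument does not require the demands to be distinct.

\subsection{Performance Calculation}

The transmissions \eqref{eq:broadcast} for one group take at most $QH_{D+k}/\sigma_\lambda$ bits. Dividing by $B=QH_D$ and summing over the groups gives
\begin{equation}
R^\star(M)\le K_0+\frac{H_{D+k}}{H_D}\sum_{\lambda=1}^{\lambda_+}\frac{K_\lambda}{\sigma_\lambda}.
\end{equation}
For fixed $k$, the ratio $H_{D+k}/H_D$ tends to $1$ as $D\to\infty$. Letting $k\to\infty$ afterwards and using Lemma~\ref{lem:words}, we obtain $R^\star(M)\le K_0+\rho(\gamma)$. \qed

\section{Converse Bounds}\label{sec:conv}

Fix any scheme with memory $M$ and load $R$, and measure entropies in units of $B$ bits. For a set $\mathcal S$ of caches, write $Z_{\mathcal S}=(Z_i:i\in\mathcal S)$. In all the demands considered below, the users of degree $0$ request the files $V\coloneqq(W_{N'+1},\dots,W_N)$, one each. Since $V$ is then a function of the broadcast $X$,
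\begin{equation}\label{eq:start}
R\ge H(X)=K_0+H(X\mid V).
\end{equation}

\subsection{A Bound for Any Number of Files}

Define the nonincreasing function
\begin{equation}
\psi(\gamma)\coloneqq\max_{s\in[0:\Lambda]}m(s)(1-s\gamma),
\end{equation}
which is nonnegative because $m(0)=0$.

\begin{lemma}\label{lem:cut}
For any topology with $K_\lambda\binom\Lambda\lambda$ users of each degree $\lambda$, every scheme satisfies $R\ge K_0+\psi(M/N')$.
\end{lemma}
\begin{proof}
Fix $s$ with $m(s)\geq1$, since the other values of $s$ are covered by \eqref{eq:start}. A uniformly random set of $s$ caches contains all the caches of a given user of degree $\lambda$ with probability $\binom s\lambda/\binom\Lambda\lambda$. Some set $\mathcal S$ of $s$ caches therefore contains all the caches of at least $n(s)$ cache-aided users. Select $m(s)$ of these users.

For each $\mathcal N\subseteq[N']$ of size $m(s)$, consider a demand in which the selected users request the files $W_{\mathcal N}$, one each. These files are functions of $(X,Z_{\mathcal S})$, so \eqref{eq:start} gives
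\begin{equation}
R-K_0\ge H(X\mid V,Z_{\mathcal S})\ge H(W_{\mathcal N}\mid V,Z_{\mathcal S}).
\end{equation}
Han's inequality~\cite[Theorem 17.6.1]{CT} states that the average entropy per variable of the subsets of a given size is nonincreasing in that size. Applying it conditionally on $(V,Z_{\mathcal S})$ and averaging over $\mathcal N$, we get
\begin{equation}
R-K_0\ge\frac{m(s)}{N'}H(W_{[N']}\mid V,Z_{\mathcal S})\ge\frac{m(s)}{N'}(N'-sM).
\end{equation}
Maximizing over $s$ completes the proof.
\end{proof}

\subsection{A Bound for Large Libraries}

We now prove \eqref{eq:Lbound}. Let $N\ge K$ and $K'=K-K_0$. Order the $K'$ cache-aided users by the largest index among their caches, and let $s_1\le\dots\le s_{K'}$ be these indices. Exactly $n(s)-n(s-1)$ of them are equal to $s$.

Let the $l$-th user request the file $W_{\pi(l)}$, where $\pi:[K']\to[N']$ is injective, and write $V_l=(V,W_{\pi(1)},\dots,W_{\pi(l)})$. Set $s_0=0$. Since $W_{\pi(l)}$ is a function of $(X,Z_{[s_l]})$,
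\begin{align}
H(X\mid V_{l-1},Z_{[s_{l-1}]})&\ge H(X\mid V_{l-1},Z_{[s_l]})\\
&=H(W_{\pi(l)}\mid V_{l-1},Z_{[s_l]})+H(X\mid V_l,Z_{[s_l]}).
\end{align}
Summing over $l$ and using \eqref{eq:start} yields
\begin{equation}\label{eq:chain}
R-K_0\ge\sum_{l=1}^{K'}H(W_{\pi(l)}\mid V_{l-1},Z_{[s_l]}).
\end{equation}

We average \eqref{eq:chain} over all $\pi$. Given $\pi(1),\dots,\pi(l-1)$, the index $\pi(l)$ is uniform over the $N'-l+1$ files that are not in $V_{l-1}$. The joint entropy of these files given $(V_{l-1},Z_{[s_l]})$ is at least $N'-l+1-s_lM$. By subadditivity, the average of the $l$-th term is at least
\begin{equation}
\left(1-\frac{s_lM}{N'-l+1}\right)_+\ge\left(1-\frac{s_lM}{N-K+1}\right)_+ .
\end{equation}
Summing over $l$ proves \eqref{eq:Lbound}. \qed

\section{Proof of Theorem~\ref{thm:main}}\label{sec:gap}

By Lemma~\ref{lem:cut}, it suffices to prove that
\begin{equation}\label{eq:targets}
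\varphi(c\gamma)\le\psi(\gamma)\qquad\text{and}\qquad\varphi(\gamma)\le g\,\psi(\gamma)
\end{equation}
for all $\gamma\ge0$.

\subsection{The Gap in Memory}

Let $\beta\coloneqq(\lambda_-+1)^{-1/\lambda_-}$. Then $1-1/(c\beta)=1/(\lambda_-+1)$. We need the following scaling property.

\begin{lemma}\label{lem:scale}
For all $\lambda\ge\lambda_-$ and $\gamma>0$, we have $\rho_\lambda(\gamma/\beta)\le\rho_\lambda(\gamma)/(\lambda+1)$.
\end{lemma}
\begin{proof}
See Appendix~\ref{app:scale}.
\end{proof}

The first inequality in \eqref{eq:targets} holds at $\gamma=0$, because $\psi(0)=m(\Lambda)$. It also holds wherever $\varphi(c\gamma)=0$. So fix $\gamma_0>0$ with $\varphi(c\gamma_0)>0$, and take a supporting line at $\gamma_0$ of the convex function $\gamma\mapsto\varphi(c\gamma)$. Since this function eventually vanishes, the line has negative slope. There are thus $A,x>0$ such that
\begin{equation}\label{eq:support}
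A(1-x\gamma)\le\varphi(c\gamma)\qquad\text{for all }\gamma\ge0,
\end{equation}
with equality at $\gamma_0$.

Let $s=\min\{\lfloor x\rfloor,\Lambda\}$. We claim that $A\le m(s)$. Setting $\gamma=0$ in \eqref{eq:support} gives $A\le m(\Lambda)\le N'$, which settles the case $s=\Lambda$. If $s<\Lambda$, then $x<s+1$, and we evaluate \eqref{eq:support} at $\gamma=1/(c\beta(s+1))$. Using Lemma~\ref{lem:scale} and \eqref{eq:integer}, we find
\begin{equation}
\frac{A}{\lambda_-+1}\le A\left(1-\frac{x}{c\beta(s+1)}\right)\le\rho\left(\frac1{\beta(s+1)}\right)\le\frac{\rho(1/(s+1))}{\lambda_-+1}=\frac{n(s)}{\lambda_-+1}.
\end{equation}
Hence $A\le n(s)$, and the claim follows.

Finally, $s\le x$ and $1-x\gamma_0>0$, so
\begin{equation}
\varphi(c\gamma_0)=A(1-x\gamma_0)\le m(s)(1-s\gamma_0)\le\psi(\gamma_0).
\end{equation}
This proves the first inequality in \eqref{eq:targets}.

\subsection{The Gap in Load}

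Let $p=\lambda_+/(\lambda_++1)$ and $G=1/(p^{\lambda_+}(1-p))$, so that $g=G+1$. Let $q_0$ be the largest $q\in[0:\Lambda]$ with $n(q)\le N'$.

For $q\in[q_0]$, we average the cut-set bounds over a binomial random variable $S$ with $q$ trials and success probability $p$. Since $S\le q_0$, we have $m(S)=n(S)$. The affine function
\begin{equation}
\ell_q(\gamma)\coloneqq\mathbb E\big[n(S)(1-S\gamma)\big]
\end{equation}
therefore satisfies $\ell_q\le\psi$. Counting the sets of $\lambda$ successful trials, with or without one additional failed trial, gives
\begin{equation}
\mathbb E\binom S\lambda=\binom q\lambda p^\lambda,\qquad
\mathbb E\left[(q-S)\binom S\lambda\right]=\binom q\lambda p^\lambda(q-\lambda)(1-p).
\end{equation}
It follows that
\begin{equation}
\ell_q(\gamma)=\sum_{\lambda=1}^{\lambda_+}K_\lambda\binom q\lambda p^\lambda\Big[1-q\gamma+\gamma(q-\lambda)(1-p)\Big].
\end{equation}
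At $\gamma=1/q$, the bracket equals $(1-p)(q-\lambda)/q$. At $\gamma=1/(q+1)$, it equals $(1+(q-\lambda)(1-p))/(q+1)$, which is at least $1-p$ because $(\lambda+1)(1-p)\le1$. Since $Gp^\lambda(1-p)\ge1$ for $\lambda\le\lambda_+$, we obtain from \eqref{eq:integer} that
\begin{equation}
G\,\ell_q\left(\frac1q\right)\ge n(q-1)\ge\varphi\left(\frac1q\right),\qquad
G\,\ell_q\left(\frac1{q+1}\right)\ge n(q)\ge\varphi\left(\frac1{q+1}\right).
\end{equation}
By convexity, $\varphi\le G\ell_q\le G\psi$ on $[1/(q+1),1/q]$. As $\varphi$ vanishes on $[1,\infty)$, we conclude that $\varphi\le G\psi$ on $[\gamma_1,\infty)$, where $\gamma_1=1/(q_0+1)$.

It remains to treat $\gamma<\gamma_1$. The value $s=\min\{q_0+1,\Lambda\}$ satisfies $m(s)=m(\Lambda)$ and $s\le1/\gamma_1$, so $\psi(\gamma)\ge m(\Lambda)(1-\gamma/\gamma_1)$. The convexity of $\varphi$ and the monotonicity of $\psi$ then give
\begin{equation}
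\varphi(\gamma)\le\left(1-\frac{\gamma}{\gamma_1}\right)m(\Lambda)+\frac{\gamma}{\gamma_1}\,\varphi(\gamma_1)\le\psi(\gamma)+G\psi(\gamma_1)\le g\,\psi(\gamma).
\end{equation}
This proves \eqref{eq:targets}, and hence Theorem~\ref{thm:main}.

Lemma~\ref{lem:cut} applies to every topology in Corollary~\ref{cor:topology}. Thus \eqref{eq:targets} also gives $\UB(cM)\le R_b^\star(M)$ and $\UB(M)\le gR_b^\star(M)$. The corollary follows from $R^\star\le\UB$. \qed

\section{Proof of Theorem~\ref{thm:many}}\label{sec:many}

The bound \eqref{eq:Lbound} was proved in Section~\ref{sec:conv}. The function $L$ vanishes on $[1,\infty)$ and is affine between consecutive points of $\{0,1/\Lambda,\dots,1/2,1\}$. The left-hand sides in \eqref{eq:Lgap} are convex and also vanish on $[1,\infty)$. It is therefore enough to check \eqref{eq:Lgap} at these points.

At the origin, $L(0)=n(\Lambda)\ge\varphi(0)$. For $q\in[\Lambda]$, summation by parts gives
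\begin{equation}\label{eq:Lq}
L(1/q)=\frac1q\sum_{s=0}^{q-1}n(s)=\frac1q\sum_{\lambda\ge1}K_\lambda\binom q{\lambda+1}=\sum_{\lambda\ge1}K_\lambda\frac{\rho_\lambda(1/q)}{\lambda+1}.
\end{equation}
The last sum is at least $\rho(1/q)/(\lambda_++1)$. By Lemma~\ref{lem:scale}, it is also at least $\rho(1/(\beta q))$. Since $\varphi\le\rho$, this proves \eqref{eq:Lgap}.

For $N\ge K$, the functions $L$ and $\varphi$ do not depend on $N$, and they are continuous on $(0,\infty)$. If $N\to\infty$ with $M/N=\gamma$ fixed, then $M/N'$ and $M/(N-K+1)$ both tend to $\gamma$. Every limit point of $R^\star(M)$ thus lies between $K_0+L(\gamma)$ and $K_0+\varphi(\gamma)$, and \eqref{eq:Lgap} gives the stated constants.

Finally, $K_0+L(0)=K$, and by \eqref{eq:Lq} the value $K_0+L(1/\Lambda)$ is the load in \eqref{eq:uncoded} for $t=1$. Hence $K_0+L$ coincides with the uncoded curve on $[0,1/\Lambda]$. As $R^\star\le\Ru$, the last claim follows. \qed

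\section{Conclusions}\label{sec:concl}

We have characterized the memory-load tradeoff of the generalized combinatorial topology with no restriction on the placement or on the number of files. The characterization is tight within a factor of $4$ in memory, and it is asymptotically exact in memory as the degrees grow. In large networks, uncoded placement loses a factor of at least $\lambda!$ in load. Two questions remain open.

\begin{itemize}
\item \emph{The Exact Tradeoff}. We have not determined $R^\star$ exactly, nor within a factor in load that is independent of the degrees. With one user per $\lambda$-subset, $M/N=1/q$, $q\le\Lambda$ and $N\to\infty$, our bounds place the optimal load between $\binom{q-1}{\lambda}/(\lambda+1)$ and $\binom{q-1}{\lambda}$. The lower value is attained at $\Lambda=q$. We do not know whether the upper value is the limit as $\Lambda\to\infty$. For $\lambda=1$, this is the factor of $2$ left in the dedicated-cache problem~\cite{YMA2}.
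\item \emph{Subpacketization}. The scheme approaches its load only as the word length and the polynomial degree grow, and the resulting files are extremely long. It would be useful to know how much of the factorial gain survives at moderate file sizes.
\end{itemize}

\appendices

\section{Proof of Lemma~\ref{lem:words}}\label{app:words}

Consider a word whose set of letters is $\mathcal U$, and let $a_1,\dots,a_\lambda$ be these letters in order of first appearance. The word can be written uniquely as $a_1v_1a_2v_2\cdots a_\lambda v_\lambda$, where $v_j$ is an arbitrary, possibly empty, word in the letters $a_1,\dots,a_j$. There are $\lambda!$ orders of first appearance. By monotone convergence,
\begin{equation}
\lim_{k\to\infty}\sigma_\lambda=\lambda!\prod_{j=1}^{\lambda}\left(\gamma\sum_{l\ge0}(j\gamma)^l\right).
\end{equation}
If $\lambda\gamma<1$, the right-hand side equals $\prod_{j=1}^\lambda\frac{j\gamma}{1-j\gamma}=1/\rho_\lambda(\gamma)$. If $\lambda\gamma\ge1$, it is infinite, and $\rho_\lambda(\gamma)=0$. \qed

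\section{Proof of Lemma~\ref{lem:scale}}\label{app:scale}

Write $\rho_\lambda(\gamma)=\frac1{\lambda!}\prod_{j=1}^\lambda(1/\gamma-j)_+$. Since $0<\beta<1$, we have $(\beta/\gamma-j)_+\le\beta(1/\gamma-j)_+$ for each $j$. Hence $\rho_\lambda(\gamma/\beta)\le\beta^\lambda\rho_\lambda(\gamma)$. For $\lambda\ge\lambda_-$, Bernoulli's inequality gives $\beta^{-\lambda}=(1+\lambda_-)^{\lambda/\lambda_-}\ge1+\lambda$, which completes the proof. \qed

\end{document}
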